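\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{How many Fourier or Walsh samples does TV minimization need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniform, stable and robust recovery of a $d$-dimensional image of resolution $N$ with approximately $s$-sparse gradient by Total Variation (TV) minimization. We show that $m\gtrsim s\cdot\log(s)\cdot\log^2(\E N^2/s)$ Fourier or Walsh samples suffice when $d=2$, and that $m\gtrsim_d s\cdot\log(s)\cdot\log(\E N^d/s)$ suffice when $d\geq3$. The error bounds contain no logarithms. The best previous Fourier condition was $m\gtrsim_d s\cdot\log^2(s)\cdot\log^4(N)$. For Walsh sampling our conditions are optimal up to constants, among all i.i.d.\ sampling schemes and all reconstruction methods. For Fourier sampling they are optimal up to a factor of at most $\log(s)$, among all sets of frequencies. In particular, the additional logarithm in two dimensions is unavoidable.
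\end{abstract}

\section{Introduction}

In compressive imaging, an image $x\in\C^{N^d}$ is observed through $m\ll N^d$ noisy measurements $y=Ax+e$. A standard way to reconstruct it is to solve
\begin{equation}\label{TVmin}
\min_{z\in\C^{N^d}}\nm{z}_{\TV}\ \mbox{ subject to }\ \nm{Az-y}_2\leq\eta .
\end{equation}
The rows of $A$ are typically Fourier modes, as in magnetic resonance imaging, or Walsh functions, as in many optical devices. One would like a single set of frequencies to recover every image whose gradient is close to $s$-sparse, with an error proportional to the distance from sparsity and to the noise. This paper is about the size of such a set, and about the density from which it should be drawn.

\subsection{Previous work}

Cand\`es, Romberg \& Tao \cite{CRT} proved exact recovery of a fixed gradient-sparse signal from $O(s\log(N))$ Fourier samples. Needell \& Ward \cite{NW1,NW2} obtained the first stable guarantees, by proving strengthened Sobolev inequalities for measurements that are incoherent with Haar wavelets. For $d=2$, Krahmer \& Ward \cite{KW} deduced a uniform guarantee from $m\gtrsim s\cdot\log^3(s)\cdot\log^5(N)$ Fourier samples drawn from an inverse square law. Poon \cite{Poon} gave nonuniform guarantees from $O(s\log(N))$ samples, with several logarithms in the error.

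The best uniform guarantees that we know of are those of Adcock, Dexter \& Xu \cite{ADX}. For $d\geq2$ and $s\gtrsim\log(N)$ they showed that
\begin{equation}\label{ADX}
m\gtrsim_d s\cdot\log^2(s)\cdot\log^4(N)\quad\mbox{ensures}\quad
\nm{x-\hat x}_2\lesssim_d\frac{\sigma_s(\nabla x)}{\sqrt s}+\sqrt{\log(N)}\,\eta
\end{equation}
for Fourier sampling. Here $\hat x$ solves \eqref{TVmin} and $\sigma_s$ is the best $s$-term approximation error. They also treated Walsh sampling, under the condition $m\gtrsim_d s\cdot\log^2(s)\cdot\log^2(N/s)\cdot\log^3(N)$.

These results rest on the Restricted Isometry Property (RIP) of subsampled $n\times n$ unitary matrices \cite{RV,HR,BDJR}. For matrices with entries of constant modulus, Burstein, Iosevich \& Krause \cite{BIK} recently showed that $O(s\log(s)\log(\E n/s))$ uniformly random rows suffice. This matches a lower bound of B{\l}asiok et al.\ \cite{BLLMR} for uniform sampling of the Walsh matrix. An estimate of this strength would remove one factor $\log(s)$ from \eqref{ADX}, but would leave four logarithms of the resolution.

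\subsection{Contributions}

Write $L=\log(\E N^d/s)$. Up to constants, we prove the following bounds on $m$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
 & sufficient & necessary (i.i.d.\ samples) & necessary (any set)\\ \hline
Fourier, $d=2$ & $s\log(s)L^2$ & $s\log(N)L$ & $sL^2$\\
Fourier, $d\neq2$ & $s\log(s)L$ & $s\log(N)$ & $sL$\\
Walsh, $d=2$ & $s\log(s)L^2$ & $s\log(s)L^2$ & $sL^2$\\
Walsh, $d\geq3$ & $s\log(s)L$ & $s\log(s)L$ & $sL$
\end{tabular}
\end{center}

{\bf 1.} The sufficient conditions hold for all $2\leq s\leq N^d$ and for both the isotropic and anisotropic TV semi-norms. They improve \eqref{ADX} by a factor of at least $\log(s)\log^2(N)$ when $d=2$, and $\log(s)\log^3(N)$ when $d\geq3$. The factor $\sqrt{\log(N)}$ in the error also disappears.

{\bf 2.} They are special cases of a guarantee for arbitrary sampling densities.

{\bf 3.} The lower bounds hold for every reconstruction method, once $s$ exceeds a constant. They determine the number of i.i.d.\ Walsh samples needed. For this we extend the bound of \cite{BLLMR} from the uniform density to every density, by a different argument.

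{\bf 4.} We show that radially-symmetric densities satisfy our best Fourier condition in every dimension. The analysis in \cite{ADX} loses a factor $N^{d-2}$ for such densities.

\subsection{Limitations}

We do not determine the Fourier complexity exactly. For i.i.d.\ sampling, our bounds differ by a factor $\min\{\log(s),L\}$. Attaining the lower bound would solve an open problem about ordinary sparse recovery (Remark \ref{r:gap}). For specially designed sets of frequencies, Fourier or Walsh, a gap of $\log(s)$ remains. All our statements concern the worst case over images, and none takes the geometry of edges into account.

\subsection{Outline}

Notation is fixed in \S\ref{s:prelim}. The Fourier results are stated in \S\ref{s:Four}--\S\ref{s:choice} and the Walsh results in \S\ref{s:Walsh}. The upper bounds are proved in \S\ref{s:proofI} and the lower bounds in \S\ref{s:proofII}.

\section{Preliminaries}\label{s:prelim}

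\subsection{Notation}

We write $\nm{\cdot}_q$ for the $\ell^q$-norm, and $|\omega|=\nm{\omega}_\infty$ for a frequency $\omega$. The relation $a\lesssim b$ means that $a\leq Cb$ for a numerical constant $C$. Subscripts list the parameters on which $C$ may depend, and $a\asymp b$ means $a\lesssim b\lesssim a$. Throughout, $N$ is a power of two, $2\leq s\leq N^d$, and
\[
L=\log(\E N^d/s),\qquad \Lambda_*=\begin{cases}L&d=2,\\1&d\neq2.\end{cases}
\]

\subsection{Gradient operators and TV semi-norms}

Images are functions on $\Z_N^d$. Let $\nabla_jx(t)=x(t+e_j)-x(t)$ and $\nabla x=(\nabla_1x,\ldots,\nabla_dx)\in\C^{dN^d}$. The \emph{anisotropic} TV semi-norm is $\nm{\nabla x}_1$, and the \emph{isotropic} one is $\sum_t(\sum_j|\nabla_jx(t)|^2)^{1/2}$. We write $\nm{x}_{\TV}$ for either, so that $\nm{x}_{\TV}\leq\nm{\nabla x}_1\leq\sqrt d\nm{x}_{\TV}$. Each is a sum of nonnegative terms, and $\sigma_s(\nabla x)$ denotes the same sum with its $s$ largest terms removed.

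\subsection{The Fourier and Walsh--Hadamard transforms}

The Fourier matrix is $F=(\E^{-2\pi\I\omega\cdot t/N})$, with $\omega\in\{-N/2+1,\ldots,N/2\}^d$. The Walsh--Hadamard matrix is $H=(\prod_jv_{\omega_j}(t_j/N))$, with $\omega,t\in\{0,\ldots,N-1\}^d$. Here $v_0,v_1,\ldots$ are the sequency-ordered Walsh functions on $[0,1)$. We need only one property of this ordering. Let $\xi_1,\xi_2,\ldots$ be the binary digits of $\xi\in[0,1)$ and let $M=2^j$.
\begin{itemize}
\item[(W)] The functions $v_0,\ldots,v_{M-1}$ are the $M$ characters of $(\xi_1,\ldots,\xi_j)\in\F_2^j$. The functions $v_M,\ldots,v_{2M-1}$ are the same characters multiplied by $(-1)^{\xi_{j+1}}$.
\end{itemize}
We write $U$ for either $F$ or $H$, and assume $d\geq2$ whenever $U=H$. In both cases $U^*U=N^dI$.

\subsection{Sampling schemes and stability}

\begin{definition}
A \emph{sampling scheme of order $m$} is a sequence of independent random frequencies $\omega_1,\ldots,\omega_m$. Its \emph{density} is $p_\omega=\frac1m\sum_i\mathbb{P}(\omega_i=\omega)$. The scheme is \emph{i.i.d.} if every $\omega_i$ has law $p$. The measurement matrix $A\in\C^{m\times N^d}$ has one row for each draw: $(Az)_i=m^{-1/2}(Uz)_{\omega_i}$.
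\end{definition}

The lower bounds concern the following noiseless property.

\begin{definition}
Let $C_0\geq1$. A set of frequencies $\Omega$ is \emph{$(s,C_0)$-stable} if there is a map $\mathcal R$ such that, for every $x$, the image $\hat x=\mathcal R(((Ux)_\omega)_{\omega\in\Omega})$ satisfies
\[
\nm{x-\hat x}_2\leq C_0\frac{\sigma_s(\nabla x)}{\sqrt s}\quad(d\geq2),\qquad
\nm{\nabla x-\nabla\hat x}_2\leq C_0\frac{\sigma_s(\nabla x)}{\sqrt s}\quad(d=1).
\]
\end{definition}

\section{Main results on Fourier sampling}\label{s:Four}

\subsection{Variable density Fourier sampling}

Let $\kappa_0=1/s$, and for $\omega\neq0$ let
\begin{equation}\label{kappa}
\kappa_\omega=\min\Big\{\frac1s,\frac{N^{2-d}}{|\omega|^2}\Big\}\quad(d\geq2),\qquad
\kappa_\omega=\min\Big\{\frac1s,\max\Big\{\frac{s}{|\omega|^2},\frac1N\Big\}\Big\}\quad(d=1).
\end{equation}
A density enters our results through the two constants
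\[
\Lambda(p)=\max_\omega\frac{\kappa_\omega}{p_\omega},\qquad\Theta(p)=\max_\omega\frac1{N^dp_\omega}.
\]
Since $\kappa_\omega\geq N^{-d}$, we have $1\leq\Theta(p)\leq\Lambda(p)$.

\begin{theorem}[Variable density Fourier sampling]\label{t:Four}
Let $d\geq1$, $2\leq s\leq N^d$ and $0<\varepsilon<1$. Let $A$ arise from a Fourier sampling scheme of order $m$ and density $p$, where
\begin{equation}\label{meas}
m\gtrsim_d\Lambda(p)\cdot s\cdot\big(\log(s)\cdot\log(\E N^d/s)+\log(\varepsilon^{-1})\big).
\end{equation}
With probability at least $1-\varepsilon$, the following bounds hold simultaneously for all $x\in\C^{N^d}$, all $y=Ax+e$ with $\nm{e}_2\leq\eta$, and all minimizers $\hat x$ of \eqref{TVmin}. The gradient satisfies
\begin{equation}\label{graderr}
\nm{\nabla x-\nabla\hat x}_2+\frac{\nm{x-\hat x}_{\TV}}{\sqrt s}\lesssim_d\frac{\sigma_s(\nabla x)}{\sqrt s}+\sqrt{\Theta(p)}\,\eta,
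\end{equation}
and the image satisfies
\begin{align}
\nm{x-\hat x}_2&\lesssim_d\frac{\sigma_s(\nabla x)}{\sqrt s}+\sqrt{\Theta(p)}\,\eta&&(d\geq2),\label{imerr}\\
\frac{\nm{x-\hat x}_2}{\sqrt N}&\lesssim\frac{\sigma_s(\nabla x)}{s}+\sqrt{\frac{\Theta(p)}{s}}\,\eta&&(d=1).\label{imerr1}
\end{align}
\end{theorem}

\subsection{Discussion}\label{ss:disc}

The corresponding results \cite[Thms.\ 3.3 \& 3.4]{ADX} draw half of the samples uniformly and half from a density $p'$. They involve a constant $\Gamma(p')=\max_\omega1/(q_\omega^2p'_\omega)$, whose weights satisfy $q_\omega^2\leq\max\{1,|\omega|\}^d$. When $d\geq2$, their condition is
\[
m\gtrsim_d\Gamma(p')\cdot s\cdot\log^3(N)\cdot\log^2(\Gamma(p')s\log(N)),
\]
and their noise term is $\sqrt{\Gamma(p')}\,\eta$. By \eqref{kappa}, $\kappa_\omega\leq\max\{1,|\omega|\}^{-d}$. The overall density $p$ of their scheme therefore has $\Lambda(p)\leq2\Gamma(p')$ and $\Theta(p)\leq2$. Thus Theorem \ref{t:Four} improves both the measurement condition and the error bound, for every choice of $p'$.

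\section{Choice of Fourier sampling pattern}\label{s:choice}

\subsection{Densities that minimize $\Lambda(p)$}

\begin{lemma}\label{l:opt}
For both transforms, $\sum_\omega\kappa_\omega\asymp_d\Lambda_*$. Consequently $\Lambda(p)\gtrsim_d\Lambda_*$ for every density, while
\begin{equation}\label{popt}
p_\omega=\frac1{2N^d}+\frac{\kappa_\omega}{2\sum_{\omega'}\kappa_{\omega'}}
\end{equation}
satisfies $\Lambda(p)\lesssim_d\Lambda_*$ and $\Theta(p)\leq2$.
\end{lemma}

\begin{corollary}[Near-optimal Fourier sampling]\label{c:Four}
For the density \eqref{popt}, the bounds \eqref{graderr}--\eqref{imerr1} hold with $\Theta(p)\leq2$ and probability at least $1-\varepsilon$, provided
\begin{equation}\label{measopt}
m\gtrsim_d\Lambda_*\cdot s\cdot\big(\log(s)\cdot\log(\E N^d/s)+\log(\varepsilon^{-1})\big).
\end{equation}
\end{corollary}

\begin{remark}[Radial symmetry]
When $d\geq2$ one need not know $s$. For $d=2$, an equal mixture of the uniform density and the inverse square law $C_N/(1+\nm{\omega}_2^2)$ has $\Lambda(p)\lesssim\log(N)$ and $\Theta(p)\leq2$. For $d\geq3$, take $p_0=1/2$ and $p_\omega=C_N/\nm{\omega}_2^2$ for $\omega\neq0$. Then $C_N\asymp_dN^{2-d}$, so $\Lambda(p)\lesssim_d1$. The same density has $\Gamma(p)\gtrsim_dN^{d-2}$, because of the frequency $(N/2,0,\ldots,0)$. The penalty for radial symmetry found in \cite[\S4.2]{ADX} is therefore a feature of the Haar wavelet method, and not of TV minimization.
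\end{remark}

\subsection{Lower bounds}

\begin{theorem}[Necessary number of Fourier samples]\label{t:Fourlow}
For every $d\geq1$ and $C_0\geq1$ there is an $s_0$ such that the following hold whenever $s_0\leq s\leq N^d$.
\begin{itemize}
\item[(a)] Every $(s,C_0)$-stable set of Fourier frequencies has $|\Omega|\gtrsim_{d,C_0}\Lambda_*\cdot s\cdot\log(\E N^d/s)$.
\item[(b)] If an i.i.d.\ scheme of order $m$ yields an $(s,C_0)$-stable set with probability at least $1/2$, then $m\gtrsim_{d,C_0}\Lambda_*\cdot s\cdot\log(N)$.
\end{itemize}
\end{theorem}

Thus the power of $\log(N)$ in Corollary \ref{c:Four} cannot be lowered in any dimension. For i.i.d.\ schemes, the corollary is sharp when either $s$ or $N^d/s$ is bounded and $s\geq s_0$.

\begin{remark}[The remaining gap]\label{r:gap}
Suppose that the bound in (a) were attained for $s\leq N^{d/2}$. The reduction in \S\ref{ss:reduce} would then give $O(s\log(M))$ rows of the Fourier matrix of $\Z_M^d$, with $\log(M)\asymp\log(N)$, whose kernel satisfies $\nm{c}_2\lesssim\nm{c}_1/\sqrt s$. (When $d=2$, choose the least sampled of the finer half of the scales.) This is a null space form of the conjecture that $O(s\log(M))$ Fourier rows suffice for the RIP; see \cite{RV,BLLMR}. As far as we know, it is open.
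\end{remark}

\section{Main results on Walsh sampling}\label{s:Walsh}

For Walsh sampling we define $\kappa_\omega$, $\Lambda(p)$ and $\Theta(p)$ by the same formulas.

\begin{theorem}[Variable density Walsh sampling]\label{t:Walsh}
Let $d\geq2$, $2\leq s\leq N^d$ and $0<\varepsilon<1$. Let $A$ arise from a Walsh sampling scheme of order $m$ and density $p$ satisfying \eqref{meas}. With probability at least $1-\varepsilon$, the bounds \eqref{graderr} and \eqref{imerr} hold for all $x$, all $y=Ax+e$ with $\nm{e}_2\leq\eta$, and all minimizers $\hat x$ of \eqref{TVmin}. For the density \eqref{popt}, condition \eqref{measopt} suffices and $\Theta(p)\leq2$.
\end{theorem}

The Walsh result in \cite{ADX} does not include gradient estimates, and it has $\sqrt{s\log(N)}$ in place of $\sqrt s$ in \eqref{imerr}. To reach that accuracy, apply Theorem \ref{t:Walsh} with sparsity $\min\{\lceil s\log(N)\rceil,N^d\}$. For $s\gtrsim\log(N)$ this takes $O(s\log(s)\log^3(N))$ samples when $d=2$, and $O(s\log(s)\log^2(N))$ when $d\geq3$.

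\begin{theorem}[Necessary number of Walsh samples]\label{t:Walshlow}
For every $d\geq2$ and $C_0\geq1$ there is an $s_0$ such that the following hold whenever $s_0\leq s\leq N^d$.
\begin{itemize}
\item[(a)] Every $(s,C_0)$-stable set of Walsh frequencies has $|\Omega|\gtrsim_{d,C_0}\Lambda_*\cdot s\cdot\log(\E N^d/s)$.
\item[(b)] If an i.i.d.\ scheme of order $m$, with any density, yields an $(s,C_0)$-stable set with probability at least $1/2$, then $m\gtrsim_{d,C_0}\Lambda_*\cdot s\cdot\log(s)\cdot\log(\E N^d/s)$.
\end{itemize}
\end{theorem}

Together, these two theorems settle the i.i.d.\ problem.

\begin{corollary}[Optimal Walsh sampling]
Let $d\geq2$, let $C_0$ be sufficiently large in terms of $d$, and let $s_0(d,C_0)\leq s\leq N^d$. The least $m$ for which some i.i.d.\ Walsh scheme of order $m$ is $(s,C_0)$-stable with probability at least $1/2$ satisfies
\[
m\asymp_{d,C_0}\begin{cases}s\cdot\log(s)\cdot\log^2(\E N^2/s)&d=2,\\ s\cdot\log(s)\cdot\log(\E N^d/s)&d\geq3.\end{cases}
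\]
This order is attained by TV minimization with the density \eqref{popt}.
\end{corollary}

\section{Proofs Part I: Theorems \ref{t:Four} and \ref{t:Walsh}}\label{s:proofI}

\subsection{Overview}

Both theorems follow from a single Poincar\'e inequality, in the spirit of \cite{NW1}. Let $w_\omega=1$ when $d\geq2$, and $w_\omega=\max\{s/N,|\omega|^2/N^2\}$ when $d=1$. Then $w_\omega\leq1$ and $\kappa_\omega=\min\{1/s,w_\omega N^{2-d}|\omega|^{-2}\}$. For a set of frequencies $T$, put
\[
\mathcal E_T(z)=N^{-d}\sum_{\omega\in T}w_\omega|(Uz)_\omega|^2 ,
\]
and let $\nm{z}_*^2$ be this sum over all frequencies. When $d\geq2$ we have $\nm{z}_*=\nm{z}_2$, and when $d=1$ we have $\nm{z}_*\geq\sqrt{s/N}\nm{z}_2$. In all cases
\begin{equation}\label{gradbd}
\nm{\nabla z}_2\leq2\pi\sqrt d\,\nm{z}_* .
\end{equation}
For $d\geq2$ this is the triangle inequality. For $d=1$ it follows from $|\E^{2\pi\I\omega/N}-1|\leq2\pi|\omega|/N$.

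\begin{proposition}[Sampled Poincar\'e inequality]\label{p:Poin}
Let $0<\delta\leq1$, and suppose that \eqref{meas} holds with a sufficiently large constant depending on $d$ and $\delta$. With probability at least $1-\varepsilon$,
\begin{equation}\label{Poin}
\nm{z}_*\leq\delta\frac{\nm{\nabla z}_1}{\sqrt s}+C\sqrt{\Theta(p)}\nm{Az}_2\qquad\mbox{for all }z\in\C^{N^d},
\end{equation}
where $C$ is a numerical constant.
\end{proposition}

Earlier proofs of such inequalities pass through the Haar coefficients of $z$. These are controlled by the TV semi-norm only in weak $\ell^1$, which costs $\log^2(N)$ samples. We instead view each measurement as a bounded functional of $\nabla z$ (\S\ref{ss:coh}). These functionals do not form an orthonormal system, so we use a sampling inequality that needs no orthogonality (\S\ref{ss:samp}). When $d=2$, a further lemma (\S\ref{ss:scales}) avoids a loss of $\log\log(N)$ for small $s$.

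\subsection{Measurements as functionals of the gradient}\label{ss:coh}

For $U=F$, the next lemma is a form of the commuting property used in \cite{CRT,Poon,ADX}.

\begin{lemma}\label{l:coh}
For each $\omega\neq0$ there is a $b_\omega\in\C^{dN^d}$ with $\nm{b_\omega}_\infty\leq N/|\omega|$ such that $(Uz)_\omega=\ip{\nabla z}{b_\omega}$ for all $z$.
\end{lemma}

\begin{proof}
Choose a coordinate $j$ with $|\omega_j|=|\omega|$. Let $u(0),\ldots,u(N-1)$ be the entries of row $\omega$ along a line in direction $j$, and let $V(t)=u(0)+\cdots+u(t)$. We claim that $V(N-1)=0$ and $|V(t)|\leq N/|\omega|$.

For $U=F$, the sum is geometric, and $|V(t)|\leq1/|\sin(\pi\omega_j/N)|\leq N/(2|\omega|)$. For $U=H$, let $M$ be the power of two with $M\leq\omega_j<2M$. By (W), $u$ sums to zero on each dyadic block of length $N/M$, so $|V(t)|\leq N/(2M)\leq N/|\omega|$.

Summation by parts gives $\sum_tu(t)z(t)=-\sum_tV(t)\nabla_jz(t)$ on each line. Now add over the lines.
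\end{proof}

Let $T_0=\{\omega:\kappa_\omega=1/s\}$ be the set of low frequencies. When $d\geq2$, its elements satisfy $|\omega|^2\leq sN^{2-d}\leq s^{2/d}$. When $d=1$, they satisfy $|\omega|\leq s$. Hence $|T_0|\leq3^ds$.

\begin{proof}[Proof of Lemma \ref{l:opt}]
The sum is at least $1$, and $T_0$ contributes at most $3^d$. The number of frequencies with $|\omega|=k\geq1$ is $O_d(k^{d-1})$, and it has exactly this order when $k<N/2$. For $d=1$, the frequencies outside $T_0$ contribute $O(1+\sum_{k>s}s/k^2)=O(1)$. For $d\geq3$, they contribute $O_d(N^{2-d}\sum_{k\leq N}k^{d-3})=O_d(1)$. For $d=2$, their contribution lies between constant multiples of $\sum_{\sqrt s<k<N/2}1/k$ and $\sum_{\sqrt s<k<N}1/k$. This proves the first claim. The others follow from the definitions, since $\Lambda(p)\geq\sum_\omega\kappa_\omega$.
\end{proof}

\subsection{A sampling inequality}\label{ss:samp}

The next lemma is a one-sided version of the estimate of Burstein, Iosevich \& Krause \cite{BIK}, for vectors that need not be isotropic or of equal size. An estimate without isotropy, with an extra logarithm, is \cite[Thm.\ 1.1]{BDJR}. The main idea of the proof is taken from \cite{BIK}: one predictor is corrected at finer and finer accuracies, a single potential pays for all the corrections, and their records are counted on a double sample. We use the $\ell^q$ potential of \cite{GLS} in place of relative entropy, and we weight the records by the sizes of the vectors.

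\begin{lemma}\label{l:samp}
Let $q\geq2$, $1/q+1/q'=1$, $0<\beta\leq1/4$ and $0<\varepsilon<1$. Let $a_1,\ldots,a_m$ be independent random vectors in $\C^n$, each taking finitely many values, with $\nm{a_i}_q\leq1$. Put $\nu=\sum_i\Ex\nm{a_i}_q^2$. With probability at least $1-\varepsilon$, every $g$ with $\nm{g}_{q'}\leq1$ satisfies
\[
\sum_i\Ex|\ip{a_i}{g}|^2\lesssim\sum_i|\ip{a_i}{g}|^2+q\log(1/\beta)+\beta\nu+\log(2/\varepsilon).
\]
\end{lemma}

\begin{proof}
It is enough to prove this for $[a,g]=\mathrm{Re}\ip{a}{g}$, since the result can then be applied to $g$ and $\I g$. Let $\Phi(v)=\frac12\nm{v}_q^2$, and let $\Phi'$ be its gradient with respect to $[\cdot,\cdot]$. At $v\neq0$, the second derivative of $\Phi$ in a direction $u$ is at most $(q-1)\nm{v}_q^{2-q}\sum_k|v_k|^{q-2}|u_k|^2$. H\"older's inequality therefore gives
\begin{equation}\label{smooth}
\Phi(v+u)\leq\Phi(v)+[u,\Phi'(v)]+\tfrac{q-1}2\nm{u}_q^2 .
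\end{equation}

\emph{Step 1: encoding.} Fix vectors $b_1,\ldots,b_{2m}$ with $\gamma_i=\nm{b_i}_q\leq1$, and put $\nu'=\sum_i\gamma_i^2$. Indices with $b_i=0$ are skipped in what follows. Given $g$, start from $v=0$ and make passes $j=1,2,\ldots$ through the indices $i$ in increasing order. At index $i$ of pass $j$, compute $\rho=[b_i,g-\Phi'(v)]$ and proceed as follows.
\begin{itemize}
\item If $|\rho|>2^{-j}$, write the symbol $\mathrm{sgn}(\rho)$, add $\mathrm{sgn}(\rho)2^{-j}b_i/(q\gamma_i^2)$ to $v$, and repeat at the same index. We call this an \emph{update}.
\item If $|\rho|\leq2^{-j}$, write the symbol $0$, set $y_{j,i}=[b_i,\Phi'(v)]$, and move to the next index.
\end{itemize}
The potential $\Phi(v)-[v,g]+\frac12$ starts at $\frac12$, and it is at least $\frac12(\nm{v}_q-1)^2\geq0$. By \eqref{smooth}, each update lowers it by at least $4^{-j}/(2q\gamma_i^2)$. So every pass terminates, and
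\begin{equation}\label{budget}
\sum_{\text{updates}}4^{-j}\gamma_i^{-2}\leq q .
\end{equation}

Let $c_j$ be the word written during the first $j$ passes. By replaying it, one recovers the numbers $y_{j,i}$ without knowing $g$. Thus $c_j$ determines the set $E(c_j)=\{i:|y_{j,i}|\geq2\cdot2^{-j}\}$, and
\begin{equation}\label{sandwich}
\{i:|[b_i,g]|\geq3\cdot2^{-j}\}\subseteq E(c_j)\subseteq\{i:|[b_i,g]|\geq2^{-j}\}.
\end{equation}
The same replay defines $E(c)$ for any word $c$ consisting of complete passes.

Let $\pi_j$ be the law of a random word of $j$ passes in which, at index $i$, the symbols $+,-,0$ have probabilities $\beta\gamma_i^2$, $\beta\gamma_i^2$ and $1-2\beta\gamma_i^2$. As $\beta\leq1/4$, we have $-\log(1-2\beta\gamma_i^2)\leq4\beta\gamma_i^2$ and $-\log(\beta\gamma_i^2)\leq\gamma_i^{-2}\log(1/\beta)$. Hence
\[
\log\frac1{\pi_j(c_j)}\leq4j\beta\nu'+\log(1/\beta)\sum_{\text{updates in passes}\ \leq j}\gamma_i^{-2}.
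\]
Summing and using \eqref{budget}, we obtain
\begin{equation}\label{cost}
\sum_{j\geq1}4^{-j}\log\frac1{\pi_j(c_j)}\leq2\beta\nu'+2q\log(1/\beta).
\end{equation}

\emph{Step 2: comparing two samples.} Let $(a_i')$ be an independent copy of $(a_i)$. We generate both samples by drawing two independent copies $b_i,b_{m+i}$ of $a_i$, and tossing a fair coin to decide which is $a_i$ and which is $a_i'$. Condition on the $b_i$, and let $I\subset\{1,\ldots,2m\}$ be the random set of indices given to the first sample.

For a fixed set $E$, let $Z(E)=|E\setminus I|-2|E\cap I|$. Then $\Ex(3/2)^{Z(E)}\leq1$, because a pair $\{i,m+i\}$ contributes the factor $1$, $35/36$ or $2/3$ according as it meets $E$ in zero, one or two points. Apply Markov's inequality and a union bound. With probability at least $1-\varepsilon/4$,
\[
Z(E(c))\leq3\Big(\log\frac1{\pi_j(c)}+j+\log\frac4\varepsilon\Big)
\]
for all $j$ and all words $c$ of $j$ passes. Also $\Ex\,\E^{\nu'}\leq\E^{4\nu}$, so $\nu'\leq4\nu+\log(4/\varepsilon)$ with probability at least $1-\varepsilon/4$.

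For $0\leq t\leq1$, the sum of $4^{-j}$ over those $j\geq1$ with $3\cdot2^{-j}\leq t$ is at least $t^2/36$. The sum over those with $2^{-j}\leq t$ is at most $4t^2/3$. Now multiply the bound on $Z(E(c_j))$ by $4^{-j}$, sum over $j$, and use \eqref{sandwich} and \eqref{cost}. With probability at least $1-\varepsilon/2$, we get
\begin{equation}\label{ghost}
\sum_i[a_i',g]^2\leq C\Big(\sum_i[a_i,g]^2+B\Big)\qquad\mbox{whenever }\nm{g}_{q'}\leq1,
\end{equation}
where $B=q\log(1/\beta)+\beta\nu+\log(2/\varepsilon)\geq1$.

\emph{Step 3: removing the second sample.} Call a realization of $(a_i)$ bad if some $g$ with $\nm{g}_{q'}\leq1$ satisfies
\[
\mu:=\sum_i\Ex[a_i',g]^2>(2C+8)\Big(\sum_i[a_i,g]^2+B\Big).
\]
For such a $g$, the sum $\sum_i[a_i',g]^2$ has mean $\mu\geq8$ and variance at most $\mu$. By Chebyshev's inequality it is at least $\mu/2$ with probability at least $1/2$, and in that case \eqref{ghost} fails. Bad realizations therefore have probability at most $\varepsilon$.
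\end{proof}

\subsection{Few scales matter in two dimensions}\label{ss:scales}

For $M=1,2,4,\ldots,N/2$, let $S_M=\{\omega:M\leq|\omega|<2M\}$. Let $P_M$ be the orthogonal projection onto the images whose transform is supported in $S_M$. The following is a discrete endpoint form of the embedding of $BV$ into Besov spaces; compare \cite{Kol}.

\begin{lemma}\label{l:Besov}
If $d=2$, then $\sum_M\nm{P_Mz}_2\lesssim\nm{\nabla z}_1$ for all $z$.
\end{lemma}

\begin{proof}
We may assume that $z$ is real. Up to an additive constant, $z$ is the integral of the indicators of its superlevel sets, and $\nm{\nabla z}_1=\int\nm{\nabla1_{\{z>t\}}}_1\,dt$. It therefore suffices to treat $z=1_E$. Put $\lambda=\nm{\nabla1_E}_1$ and $h=N/(2M)$.

Either $E$ or its complement has at most $\lambda^2$ pixels. This is clear if $\lambda\geq N$. Otherwise $1_E$ is constant on some row and on some column, so all constant rows and columns carry the same value. The other value occurs only where a nonconstant row meets a nonconstant column, and there are at most $\lambda$ of each. Since $P_M$ annihilates constants, we may assume that $|E|\leq\lambda^2$. Then
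\[
\nm{P_M1_E}_2\leq N^{-1}|S_M|^{1/2}|E|\leq2\lambda^2/h .
\]

Next, for $i=1,2$, define a permutation $\varsigma_i$ of the pixels. If $U=F$, it shifts $t_i$ by $\lceil h/2\rceil$. If $U=H$, it flips the binary digit of $t_i$ of weight $h$. In both cases
\[
|(U(z\circ\varsigma_i-z))_\omega|\geq|(Uz)_\omega|\qquad\mbox{whenever }M\leq|\omega_i|<2M .
\]
Indeed, for $H$ the map $z\mapsto z\circ\varsigma_i$ multiplies these coefficients by $-1$, by (W). For $F$ it multiplies them by $\E^{2\pi\I\theta}$ with $1/4\leq|\theta|\leq1/2$. Each pixel moves by at most $h$ in direction $i$, so
\[
\nm{P_M1_E}_2^2\leq\sum_i\nm{1_E\circ\varsigma_i-1_E}_2^2=\sum_i\nm{1_E\circ\varsigma_i-1_E}_1\leq2h\lambda .
\]
Use the first bound when $h>\lambda$ and the second when $h\leq\lambda$. Both sums are geometric, and their total is $O(\lambda)$.
\end{proof}

\subsection{The sampled Poincar\'e inequality}

\begin{proof}[Proof of Proposition \ref{p:Poin}]
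Write $\Lambda=\Lambda(p)$ and $\Theta=\Theta(p)$. By homogeneity, it suffices to show that $\Theta\nm{Az}_2^2\gtrsim1$ on the set
\[
\mathcal Z=\{z:\nm{z}_*=1,\ \nm{\nabla z}_1\leq\sqrt s/\delta\}.
\]

\emph{Step 1: low frequencies.} For $\omega\in T_0$, \eqref{meas} gives $mp_\omega\geq m/(\Lambda s)\geq8\log(2\cdot3^ds/\varepsilon)$. Apply Chernoff's bound. With probability at least $1-\varepsilon/2$, every $\omega\in T_0$ is drawn at least $mp_\omega/2\geq m/(2\Theta N^d)$ times. On this event,
\begin{equation}\label{low}
\mathcal E_{T_0}(z)\leq2\Theta\nm{Az}_2^2\qquad\mbox{for all }z.
\end{equation}

\emph{Step 2: choice of scales.} Write $\kappa(T)=\sum_{\omega\in T}\kappa_\omega$. We construct a deterministic family $\mathcal T$ of sets disjoint from $T_0$ such that
\begin{equation}\label{family}
\log|\mathcal T|\lesssim L,\qquad\max_{T\in\mathcal T}\kappa(T)\lesssim_{d,\delta}s,\qquad
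\max_{T\in\mathcal T}\big(\mathcal E_{T_0}(z)+\mathcal E_T(z)\big)\geq\tfrac12\quad(z\in\mathcal Z).
\end{equation}
When $d\neq2$, the complement of $T_0$ alone will do, by Lemma \ref{l:opt}.

When $d=2$, Lemma \ref{l:Besov} gives $\sum_M\nm{P_Mz}_2\leq R_1$ on $\mathcal Z$, with $R_1\asymp\sqrt s/\delta$. The scales with $\nm{P_Mz}_2<1/(2R_1)$ contribute at most $1/2$ to $\nm{z}_2^2$, and there are at most $2R_1^2$ other scales. So let $\mathcal T$ consist of all unions of at most $2R_1^2$ of the sets $S_M\setminus T_0$. Each of these sets has $\kappa(S_M\setminus T_0)\leq16$. It is empty unless $2M>\sqrt s$, which leaves $O(L)$ values of $M$. This proves \eqref{family}.

\emph{Step 3: high frequencies.} Fix $T\in\mathcal T$, and let $n=dN^d$ and $q=1+L\geq2$. With $b_\omega$ as in Lemma \ref{l:coh}, define
\[
a_i=n^{-1/q}\Big(\frac{w_\omega}{\Lambda N^dp_\omega}\Big)^{1/2}b_\omega\quad\mbox{if }\omega_i=\omega\in T,\qquad a_i=0\quad\mbox{if }\omega_i\notin T.
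\]
In the first case $\nm{a_i}_q^2\leq\kappa_\omega/(\Lambda p_\omega)\leq1$. It follows that $\nu\leq m\kappa(T)/\Lambda$.

For $z\in\mathcal Z$, H\"older's inequality, \eqref{gradbd} and the bound $(N^d/s)^{1/q}\leq\E$ give
\[
n^{1/q}\nm{\nabla z}_{q'}\leq n^{1/q}\nm{\nabla z}_1^{1-2/q}\nm{\nabla z}_2^{2/q}\leq R,\qquad R=C_d\sqrt s/\delta .
\]
The vector $g=n^{1/q}\nabla z/R$ thus has $\nm{g}_{q'}\leq1$. Moreover,
\[
\sum_i\Ex|\ip{a_i}{g}|^2=\frac{m\,\mathcal E_T(z)}{\Lambda R^2},\qquad
\sum_i|\ip{a_i}{g}|^2\leq\frac{m\,\Theta\nm{Az}_2^2}{\Lambda R^2}.
\]
Apply Lemma \ref{l:samp} to each $T$, with failure probability $\varepsilon/(2|\mathcal T|)$. With probability at least $1-\varepsilon/2$, for all $T\in\mathcal T$ and $z\in\mathcal Z$,
\[
\mathcal E_T(z)\leq C\Theta\nm{Az}_2^2+CR^2\beta\kappa(T)+\frac{C\Lambda R^2}m\Big(q\log\frac1\beta+\log\frac{4|\mathcal T|}\varepsilon\Big).
\]
Take $\beta=c_{d,\delta}s^{-2}$, with $c_{d,\delta}$ so small that the second term is at most $1/8$. Then $\log(1/\beta)\lesssim_{d,\delta}\log(s)$, and \eqref{meas} makes the third term at most $1/8$. Combining this with \eqref{low} and \eqref{family} gives $\frac12\leq(C+2)\Theta\nm{Az}_2^2+\frac14$ on $\mathcal Z$, as required.
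\end{proof}

\subsection{Gradient and image recovery}

\begin{proof}[Proof of Theorems \ref{t:Four} and \ref{t:Walsh}]
Let $z=\hat x-x$, so that $\nm{Az}_2\leq2\eta$ and $\nm{\hat x}_{\TV}\leq\nm{x}_{\TV}$. Let $\Delta$ index the $s$ largest terms in $\nm{x}_{\TV}$. Write $\nm{\cdot}_\Delta$ and $\nm{\cdot}_{\Delta^c}$ for the parts of the TV sum inside and outside $\Delta$. Then
\[
\nm{x}_\Delta+\nm{x}_{\Delta^c}\geq\nm{x+z}_{\TV}\geq\nm{x}_\Delta-\nm{z}_\Delta+\nm{z}_{\Delta^c}-\nm{x}_{\Delta^c}.
\]
Together with the Cauchy--Schwarz inequality and \eqref{gradbd}, this gives
\begin{equation}\label{cone}
\nm{z}_{\TV}\leq2\nm{z}_\Delta+2\sigma_s(\nabla x)\leq4\pi\sqrt{ds}\,\nm{z}_*+2\sigma_s(\nabla x).
\end{equation}
Now use \eqref{Poin} with $\delta=1/(8\pi d)$, together with $\nm{\nabla z}_1\leq\sqrt d\nm{z}_{\TV}$. We obtain
\[
\nm{z}_*\leq\tfrac12\nm{z}_*+\frac{\sigma_s(\nabla x)}{\sqrt s}+2C\sqrt{\Theta(p)}\,\eta .
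\]
This proves \eqref{imerr} and \eqref{imerr1}. The bound \eqref{graderr} then follows from \eqref{gradbd} and \eqref{cone}. The statements about the density \eqref{popt}, including Corollary \ref{c:Four}, follow from Lemma \ref{l:opt}.
\end{proof}

\section{Proofs Part II: Theorems \ref{t:Fourlow} and \ref{t:Walshlow}}\label{s:proofII}

We show that a stable set must solve an ordinary sparse recovery problem at the finest scale. When $d=2$ it must do so at about $L$ different scales, using disjoint sets of frequencies.

\subsection{Reduction to sparse recovery}\label{ss:reduce}

Let $M=2^j\leq N/8$ and $h=N/M$. Let $G_M$ be the group $\Z_M^d$ if $U=F$, and the group $\F_2^{jd}$ if $U=H$. For $c\in\C^{G_M}$ and a character $\chi$ of $G_M$, write $\widetilde c(\chi)=\sum_kc_k\chi(k)$.

\begin{lemma}\label{l:test}
There are a set of frequencies $Q_M$, whose first coordinates lie in $[M,3M)$, characters $\chi_\omega$ of $G_M$ for $\omega\in Q_M$, and a linear map $J:\C^{G_M}\to\C^{N^d}$ with the following properties. The coefficient $(UJc)_\omega$ vanishes for $\omega\notin Q_M$, and is a fixed multiple of $\widetilde c(\chi_\omega)$ for $\omega\in Q_M$. Moreover,
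\[
\nm{Jc}_2\geq2^{-d}\nm{c}_2,\qquad\nm{\nabla Jc}_1\lesssim_dh^{d/2-1}\nm{c}_1 .
\]
\end{lemma}

\begin{proof}
Suppose that $U=H$. Binary digits identify $G_M$ with the set of dyadic cubes of side $h$. Let $\varphi_k$ vanish outside cube $k$, and equal $h^{-d/2}$ and $-h^{-d/2}$ on its two halves in the first coordinate. Put $Jc=\sum_kc_k\varphi_k$ and $Q_M=[M,2M)\times[0,M)^{d-1}$. The statement about $UJc$ follows from (W). The $\varphi_k$ are orthonormal and $\nm{\nabla\varphi_k}_1\lesssim_dh^{d/2-1}$, which gives the two inequalities.

Suppose that $U=F$. Define
\[
\psi(t)=(MN)^{-d/2}\sum_{\xi\in\{0,\ldots,M-1\}^d}\E^{2\pi\I\xi\cdot t/N},\qquad
\psi_1(t)=\E^{4\pi\I Mt_1/N}\psi(t),\qquad\varphi=\psi_1\overline\psi .
\]
Both $\psi$ and $\psi_1$ have unit $\ell^2$-norm and frequencies smaller than $3M$. The product rule and the Cauchy--Schwarz inequality give $\nm{\nabla_i\varphi}_1\lesssim1/h$. Also,
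\[
(F\varphi)_{2Me_1+\xi}=\prod_i\max\{0,1-|\xi_i|/M\}.
\]
Let $Q_M$ be the support of $F\varphi$, and put $Jc=h^{d/2}\sum_kc_k\varphi(\cdot-hk)$. The bound on $\nm{\nabla Jc}_1$ is immediate, and
\[
(FJc)_\omega=h^{d/2}(F\varphi)_\omega\,\widetilde c(\chi_\omega),\qquad\chi_\omega(k)=\E^{-2\pi\I\omega\cdot k/M}.
\]
We have $F\varphi\geq2^{-d}$ on a complete set of residues modulo $M$. Parseval's identity then gives the bound on $\nm{Jc}_2$.
\end{proof}

We use the following set of scales:
\[
\mathcal M=\{N/8\}\quad(d\neq2),\qquad
\mathcal M=\{4^{-i}N/8:0\leq i\leq\lfloor\log_{16}(N^2/s)\rfloor\}\quad(d=2).
\]
Let $\tau=2^k$ be the largest power of two not exceeding $s/(C_dC_0^2)$, where $C_d\geq4\cdot8^d$ is a large constant. By taking $s_0$ large, we may assume that $\tau$ exceeds any given numerical constant. Then $\tau\asymp_{d,C_0}s$, and $M^d/\tau\geq4(8M/N)^dN^d/s\geq4$ for $M\in\mathcal M$. In particular, each $M\in\mathcal M$ is an integer. Summing over $\mathcal M$, we get
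\begin{equation}\label{scalesum}
|\mathcal M|\gtrsim\Lambda_*,\qquad\sum_{M\in\mathcal M}\log(M^d/\tau)\gtrsim\Lambda_*L .
\end{equation}
The sets $Q_M$, $M\in\mathcal M$, are disjoint.

Now let $\Omega$ be $(s,C_0)$-stable, and suppose that $Uz$ vanishes on $\Omega$. The images $z$ and $0$ have the same reconstruction. Applying the definition to both gives $\nm{z}_2\leq C_0\nm{\nabla z}_1/\sqrt s$ when $d\geq2$. When $d=1$, it gives the same bound for $\nm{\nabla z}_2$.

Take $z=Jc$. The factor $h^{d/2-1}$ in Lemma \ref{l:test} equals $1$ if $d=2$, and $8^{d/2-1}$ otherwise. When $d=1$ we also have $\nm{\nabla Jc}_2\geq\frac12\nm{Jc}_2$, since the frequencies of $Jc$ exceed $N/8$. If $C_d$ is large enough, we conclude that for every $M\in\mathcal M$,
\begin{equation}\label{Kashin}
\widetilde c(\chi_\omega)=0\ \mbox{ for all }\omega\in\Omega\cap Q_M\quad\Longrightarrow\quad\nm{c}_1\geq2\sqrt\tau\,\nm{c}_2 .
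\end{equation}

We note one consequence. If $\widetilde c$ is the indicator of a coset of index $\tau'$ in the dual group of $G_M$, then $|c|$ is constant on $\tau'$ points and zero elsewhere. So $\nm{c}_1=\sqrt{\tau'}\nm{c}_2$, and \eqref{Kashin} implies that
\begin{equation}\label{hit}
\{\chi_\omega:\omega\in\Omega\cap Q_M\}\ \mbox{ meets every coset of index at most }2\tau .
\end{equation}

\subsection{Arbitrary sets of frequencies}

We use the theorem of Garnaev \& Gluskin \cite{GG} (see also \cite[Chpt.\ 10]{FR}). There is a $c_1>0$ such that, for $1\leq l<n$, every subspace of $\mathbb R^n$ of codimension at most $l$ contains a vector $c\neq0$ with
\[
\nm{c}_2\geq c_1\min\Big\{1,\sqrt{\log(\E n/l)/l}\Big\}\nm{c}_1 .
\]

\begin{proof}[Proof of Theorems \ref{t:Fourlow}(a) and \ref{t:Walshlow}(a)]
Fix $M\in\mathcal M$, and let $n=M^d$ and $l=2|\Omega\cap Q_M|$. By \eqref{hit}, $l\geq1$. The real vectors satisfying the hypothesis of \eqref{Kashin} form a subspace of codimension at most $l$.

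If $l\geq\sqrt{\tau n}$, then $l\geq\frac\tau2\log(\E n/\tau)$. Otherwise $l<n$. Since we may assume that $\tau>c_1^{-2}$, the theorem above and \eqref{Kashin} give
\[
l\geq4c_1^2\tau\log(\E n/l)\geq2c_1^2\tau\log(\E n/\tau).
\]
In either case $|\Omega\cap Q_M|\gtrsim\tau\log(M^d/\tau)$. Now sum over $\mathcal M$ and use \eqref{scalesum}.
\end{proof}

\subsection{I.i.d.\ Fourier samples}

The following coupon collector argument is in the spirit of \cite{BLM}.

\begin{proof}[Proof of Theorem \ref{t:Fourlow}(b)]
Fix $M\in\mathcal M$ and let $\theta=p(Q_M)$. Suppose that $m\theta\leq\frac18\tau\log(\tau)$. The dual group of $\Z_M^d$ has a subgroup of index $\tau$. At least $\tau/2$ of its cosets are hit by a single draw with probability at most $2\theta/\tau$. Each of these is missed by all $m$ draws with probability at least $\E^{-4m\theta/\tau}\geq\tau^{-1/2}$.

The number $Z$ of missed cosets therefore has mean at least $\sqrt\tau/2$. Its variance is at most its mean, since $(1-a-b)^m\leq(1-a)^m(1-b)^m$ for the probabilities $a,b$ of two disjoint events. Hence $\mathbb P(Z=0)\leq2/\sqrt\tau<1/2$, which contradicts \eqref{hit}.

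Thus $mp(Q_M)>\frac18\tau\log(\tau)$ for every $M\in\mathcal M$. Summing gives $m\gtrsim_{d,C_0}\Lambda_*s\log(s)$. Part (a) gives $m\gtrsim_{d,C_0}\Lambda_*sL$, and $\log(s)+L\geq\log(N)$.
\end{proof}

\subsection{I.i.d.\ Walsh samples}

The use of unsampled subspaces goes back to \cite{BLLMR}, where they are found by a second moment computation for the uniform density. To handle every density, we adapt the halving algorithm of online learning \cite{Lit}.

\begin{lemma}\label{l:halving}
Let $3\leq k<n$. Let $X_1,\ldots,X_m$ be i.i.d.\ with law $p$ on a finite set containing $\F_2^n$, and let $\theta=p(\F_2^n)$. If $m\theta\leq2^{k-5}k(n-k)$, then with probability at least $3/4$ some affine subspace of $\F_2^n$ of codimension $k+1$ contains none of the $X_i$.
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability measure on pairs $(B,b)\in\F_2^{k\times n}\times\F_2^k$. To each pair associate $V=\{v\in\F_2^n:Bv=b\}$. Any $\rho$ affinely independent points all lie in $V$ with $\mu$-probability $2^{-k\rho}$. In particular, $p(V)$ has mean $2^{-k}\theta$. Also, $B$ has rank $k$ with probability at least $1-2^{k-n}\geq1/2$. By Markov's inequality, the set $\mathcal F_0$ of pairs with $\mathrm{rank}(B)=k$ and $p(V)\leq4\cdot2^{-k}\theta$ has $\mu(\mathcal F_0)\geq1/4$.

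Reveal the samples one at a time. Split $\mathcal F_{i-1}$ according to whether $X_i\in V$, and let $\mathcal F_i$ be the larger part, breaking ties by a fixed rule. Let $\alpha_i$ be the fraction of $\mathcal F_{i-1}$ for which $X_i\in V$. Since $\max\{\alpha,1-\alpha\}\geq4^{-\alpha}$ on $[0,1]$,
\[
\mu(\mathcal F_m)\geq2^{-2-2\sum_i\alpha_i}.
\]
The sample $X_i$ is independent of $\mathcal F_{i-1}\subseteq\mathcal F_0$, so $\Ex\alpha_i\leq4\cdot2^{-k}\theta$. With probability at least $3/4$, we therefore have
\[
\sum_i\alpha_i\leq16\cdot2^{-k}m\theta\leq k(n-k)/2 .
\]

Assume that this holds. All the subspaces $V$ arising from $\mathcal F_m$ contain the same set $E$ of samples. If $E$ contains $\rho$ affinely independent points, then $\mu(\mathcal F_m)\leq2^{-k\rho}$. Hence $k\rho\leq2+k(n-k)$, and so $\rho\leq n-k$. Pick any such $V$. It has dimension $n-k$, so $E$ lies in an affine hyperplane of $V$. The complement of that hyperplane in $V$ is an affine subspace of codimension $k+1$ that contains no sample.
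\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Walshlow}(b)]
Fix $M\in\mathcal M$. The dual group of $G_M$ is $\F_2^n$, where $2^n=M^d\geq4\tau$ and $\tau=2^k$. Let $X_i=\chi_{\omega_i}$ if $\omega_i\in Q_M$, and let $X_i$ be a dummy symbol otherwise. An affine subspace of codimension $k+1$ is a coset of index $2\tau$. By \eqref{hit}, the $X_i$ meet all of these with probability at least $1/2$. Lemma \ref{l:halving} therefore forces
\[
mp(Q_M)>2^{k-5}k(n-k)\gtrsim\tau\log(\tau)\log(M^d/\tau).
\]
The sets $Q_M$ are disjoint, so $\sum_Mp(Q_M)\leq1$. Summing over $\mathcal M$ and using \eqref{scalesum} gives $m\gtrsim_{d,C_0}\Lambda_*s\log(s)L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADX} B.~Adcock, N.~Dexter and Q.~Xu, \emph{Improved recovery guarantees and sampling strategies for TV minimization in compressive imaging}, arXiv:2009.08555 (2020).

\bibitem{BLM} A.~S. Bandeira, M.~E. Lewis and D.~G. Mixon, \emph{Discrete uncertainty principles and sparse signal processing}, J. Fourier Anal. Appl., 24 (2018), pp.~935--956.

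\bibitem{BLLMR} J.~B{\l}asiok, P.~Lopatto, K.~Luh, J.~Marcinek and S.~Rao, \emph{An improved lower bound for sparse reconstruction from subsampled Walsh matrices}, Discrete Anal. (2023), Paper No.~3.

\bibitem{BDJR} S.~Brugiapaglia, S.~Dirksen, H.~C. Jung and H.~Rauhut, \emph{Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs}, Appl. Comput. Harmon. Anal., 53 (2021), pp.~231--269.

\bibitem{BIK} W.~Burstein, A.~Iosevich and B.~Krause, \emph{Fourier ratio and restricted isometry via entropic descent}, arXiv:2609.22568 (2026).

\bibitem{CRT} E.~J. Cand\`es, J.~Romberg and T.~Tao, \emph{Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information}, IEEE Trans. Inform. Theory, 52 (2006), pp.~489--509.

\bibitem{FR} S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}, Birkh\"auser, 2013.

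\bibitem{GG} A.~Yu. Garnaev and E.~D. Gluskin, \emph{On widths of the Euclidean ball}, Dokl. Akad. Nauk SSSR, 277 (1984), pp.~1048--1052.

\bibitem{GLS} A.~J. Grove, N.~Littlestone and D.~Schuurmans, \emph{General convergence results for linear discriminant updates}, Mach. Learn., 43 (2001), pp.~173--210.

\bibitem{HR} I.~Haviv and O.~Regev, \emph{The restricted isometry property of subsampled Fourier matrices}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2169, Springer, 2017, pp.~163--179.

\bibitem{Kol} V.~I. Kolyada, \emph{On relations between moduli of continuity in different metrics}, Trudy Mat. Inst. Steklov., 181 (1988), pp.~117--136.

\bibitem{KW} F.~Krahmer and R.~Ward, \emph{Stable and robust sampling strategies for compressive imaging}, IEEE Trans. Image Process., 23 (2014), pp.~612--622.

\bibitem{Lit} N.~Littlestone, \emph{Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm}, Mach. Learn., 2 (1988), pp.~285--318.

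\bibitem{NW1} D.~Needell and R.~Ward, \emph{Stable image reconstruction using total variation minimization}, SIAM J. Imaging Sci., 6 (2013), pp.~1035--1058.

\bibitem{NW2} D.~Needell and R.~Ward, \emph{Near-optimal compressed sensing guarantees for total variation minimization}, IEEE Trans. Image Process., 22 (2013), pp.~3941--3949.

\bibitem{Poon} C.~Poon, \emph{On the role of total variation in compressed sensing}, SIAM J. Imaging Sci., 8 (2015), pp.~682--720.

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{On sparse reconstruction from Fourier and Gaussian measurements}, Comm. Pure Appl. Math., 61 (2008), pp.~1025--1045.

\end{thebibliography}

\end{document}
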